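\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
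\newcommand{\cq}{\mathcal Q}
\newcommand{\cu}{\mathcal U}
\newcommand{\Res}{\mathsf R}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\tens}{\otimes}
\newcommand{\ai}{$A_\infty$\nobreakdash-\hspace{0pt}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\restr}{restr}

\begin{document}
\title{Free $A_\infty$-categories generated by pre-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the free \ai category $\cf\cp$ generated by an \ai pre-category $\cp$, for instance by an $A_N$-category with any $N$. We prove that restriction $A_\infty(\cf\cp,\ca)\to A_\infty(\cp,\ca)$ is an equivalence for every unital $\ca$, and that this property characterizes $\cf\cp$. For $N=1$ the equivalence is due to Lyubashenko and Manzyuk. We extend it to $\cf\cp$ with units adjoined and a set of morphisms inverted, and we compute this localization when $\cp$ has enough quasi-isomorphisms. This proves the conjecture of Kontsevich and Soibelman on \ai pre-categories over an arbitrary graded commutative ring.
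\end{abstract}

\vspace{1em}

The operations of an \ai category are often available on only some sequences of objects. In Floer theory they are defined for transversal sequences of Lagrangians, a situation which Kontsevich and Soibelman~\cite{KS} axiomatized as an \ai pre-category. In an $A_N$-category they are defined for sequences of at most $N$ arrows. The second notion is a special case of the first, and $N=1$ gives differential graded (dg) quivers.

Lyubashenko and Manzyuk \cite[Theorem~2.12]{LM06} proved that the free \ai category $\cf\cq$ on a dg quiver $\cq$ satisfies $A_\infty(\cf\cq,\ca)\simeq A_1(\cq,\ca)$ for unital $\ca$. They attached a 2-functor $A_N(\cc,\_)$ to each $A_N$-category $\cc$, and their theorem represents it for $N=1$. In \cite{LM08} they treated free generation by a quiver over a given \ai category and used it to construct quotients. Semi-free \ai categories were studied further by Ornaghi~\cite{Orn}. Related results concern the cobar construction. Over a field, Holstein and Lazarev~\cite{HL} describe the derived category of functors from a cobar construction to a dg category as a convolution category. Over a ring, Canonaco, Ornaghi and Stellari~\cite{COS} compare \ai categories with dg categories, and Oh and Tanaka~\cite{OT} study localizations.

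Kontsevich and Soibelman \cite[Conjecture~4]{KS} conjectured that, over any graded commutative ring, pre-categories with enough quasi-isomorphisms and strictly unital \ai categories have the same quasi-equivalence classes. Efimov~\cite{Efi} proved this over a field, using minimal models. Hanlon \cite[Appendix~A]{Han} used localization to replace left-ordered pre-categories by \ai categories. The case of a general ring is recorded as open by Mamaev~\cite{Mam}.

The first section fixes conventions. In the second we construct $\cf\cp$ for an arbitrary pre-category $\cp$ and prove the main result: $\restr:A_\infty(\cf\cp,\ca)\to A_\infty(\cp,\ca)$ is an equivalence (Theorem~\ref{thm-main}). In particular, $A_N(\cc,\_)$ is representable for every $N$. No flatness is assumed.

In the third section we adjoin units to $\cf\cp$ and invert a set $W$ of morphisms, working with a dg model. The resulting category $\cl(\cp,W)$ unitally represents the \ai functors from $\cp$ which invert $W$ (Theorem~\ref{thm-unital}). We deduce the converse of the main theorem (Corollary~\ref{cor-converse}). A universal property of this kind was conjectured for wrapped Fukaya categories by Ganatra, Pardon and Shende \cite[Conjecture~2.23]{GPS2}. Morimura~\cite{Mor} proved a version in which functors from a pre-category are defined through an auxiliary \ai category. We use functors defined directly on transversal sequences, and we do not compare $\cl(\cp,W)$ with the wrapped categories of those papers.

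In the fourth section we show that inverting the quasi-isomorphisms recovers the cohomology of $\cp$. The computation uses the method of Abouzaid and Seidel, in the form given in \cite[Lemma~3.16]{GPS1}. It yields the Kontsevich--Soibelman conjecture, and more strongly an equivalence of homotopy theories (Theorem~\ref{thm-KS}, Corollary~\ref{cor-KS}). Example~\ref{ex-zigzag} shows that over $\ZZ$ the zigzag in Theorem~\ref{thm-KS} cannot be replaced by a single functor out of~$\cp$.

\section{Conventions and preliminaries}

Notation follows \cite{Lyu,LM06}. Maps act on the right, so $fg$ means ``first $f$, then $g$''. The Koszul sign rule is in force, $s:P\to sP=P[1]$ has degree $-1$, and $s^{\tens n}b_n=m_ns$. All categories are small with respect to a fixed universe. An \ai category need not have units. Dg categories have strict identities, and dg functors preserve them.

The ground ring $\kk$ is any $\ZZ$-graded commutative ring. There is one exception: in statements about the unital \ai categories of Section~\ref{sec-unital} we take $\kk$ in degree $0$, as in the results quoted there. The proof of the Kontsevich--Soibelman conjecture does not use those statements.

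\begin{definition}[{\cite[Section~4.3]{KS}}]
A \emph{pre-category} $\cp$ (a non-unital \ai pre-category) consists of the following data.
\begin{enumerate}
\item A set $\Ob\cp$ and a set of finite non-empty sequences of objects, called \emph{transversal}. It contains all one-term sequences and is closed under passing to non-empty subsequences.
\item A graded $\kk$-module $\cp(X,Y)$ for each transversal pair $(X,Y)$.
\item For each transversal $(X_0,\dots,X_n)$ with $n\ge1$, a map of degree $1$
\[ b_n:s\cp(X_0,X_1)\tens\dots\tens s\cp(X_{n-1},X_n)\to s\cp(X_0,X_n). \]
\end{enumerate}
On each transversal sequence we require $\sum(1^{\tens i}\tens b_j\tens1^{\tens l})b_{i+1+l}=0$.
\end{definition}

Put $\cp(X,Y)=0$ for the other pairs. Let $T^ns\cp(X,Y)$ be the direct sum of the above tensor products over all \emph{transversal} sequences from $X$ to $Y$. The module $T^0s\cp(X,Y)$ is $\kk$ if $X=Y$ and $0$ otherwise. Elements of $T^ns\cp$ are \emph{words of length} $n$. With the cut comultiplication $\Delta$ and the coderivation $b$, the quiver $Ts\cp=\bigoplus_{n\ge0}T^ns\cp$ is a dg cocategory.

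An \emph{\ai functor} $f:\cp\to\tilde\cp$ is a map of objects which preserves transversality, together with maps $f_n:T^ns\cp\to s\tilde\cp$ of degree $0$ for $n\ge1$. The associated cocategory homomorphism, also denoted $f$, must commute with $b$. The functor is \emph{strict} if $f_n=0$ for $n>1$. We write $\check f=f\pr_1$; this map vanishes on $T^0s\cp$.

An \ai category is a pre-category in which all sequences are transversal. An $A_N$-category is a pre-category whose transversal sequences are those with at most $N+1$ terms.

\subsection{Categories of functors.}
Let $\ca$ be an \ai category. The objects of $A_\infty(\cp,\ca)$ are the \ai functors $\cp\to\ca$, and
\[ sA_\infty(\cp,\ca)(f,g)=\prod_{X,Y}\Hom\bigl(Ts\cp(X,Y),s\ca(Xf,Yg)\bigr). \]
The differential is
\begin{equation}\label{eq-B1}
rB_1=\sum_{p,q\ge0}\Delta^{(p+1+q)}(\check f^{\tens p}\tens r\tens\check g^{\tens q})b_{p+1+q}-(-)^rbr,
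\end{equation}
where $\Delta^{(l)}$ cuts a word into $l$ pieces. For $n>1$ and $r^i:f^{i-1}\to f^i$,
\[ (r^1\tens\dots\tens r^n)B_n=\sum_{l=n+p_0+\dots+p_n}\Delta^{(l)}\bigl((\check f^0)^{\tens p_0}\tens r^1\tens(\check f^1)^{\tens p_1}\tens\dots\tens r^n\tens(\check f^n)^{\tens p_n}\bigr)b_l. \]
These are the formulas of \cite{Lyu}. An identity between such operations, evaluated on a transversal sequence $(X_0,\dots,X_n)$, involves only subsequences. So it follows from the same identity for the \ai category with objects $0,\dots,n$ and morphisms $\cp(X_i,X_j)$, $i<j$. Thus $A_\infty(\cp,\ca)$ is an \ai category, and composition with an \ai functor $\ca\to\ca'$ gives an \ai functor $A_\infty(\cp,\ca)\to A_\infty(\cp,\ca')$.

Restriction along $\phi:\cp\to\tilde\cp$ is the strict \ai functor $f\mapsto\phi f$, $r\mapsto\phi r$. It commutes with composition by functors and transformations in the second variable. For an $A_N$-category $\cc$ our $A_\infty(\cc,\ca)$ is the category $A_N(\cc,\ca)$ of \cite{LM06}.

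\subsection{Unital $A_\infty$-categories.}\label{sec-unital}
An \ai category is \emph{unital} if each object has a closed endomorphism of degree $0$ such that left and right multiplication by it are homotopic to the identity. An \ai functor is unital if it preserves these up to boundaries. Unital functors span a full subcategory $A^u_\infty(\cb,\ca)\subset A_\infty(\cb,\ca)$. The categories $H^0A_\infty^u(\cb,\ca)$ form a 2-category \cite{Lyu}, and \emph{equivalence} refers to this 2-category. We use three known facts.
\begin{itemize}
\item[(U1)] If $\cb$ is an \ai category and $\ca$ is unital, then $A_\infty(\cb,\ca)$ is unital \cite[Proposition~7.7]{Lyu}. Both $A_\infty(\cb,\_)$ and, for unital $\cb$, $A^u_\infty(\cb,\_)$ are 2-functors, so they preserve equivalences \cite[Section~3]{LM06}.
\item[(U2)] Let $\phi:\cb\to\ca$ be an \ai functor with $\ca$ unital. Suppose that all maps $\phi_1$ are homotopy invertible and that each object of $\ca$ is isomorphic in $H^0\ca$ to some $X\phi$. Then $\cb$ is unital and $\phi$ is an equivalence \cite[Theorem~8.8]{Lyu}. Conversely, an equivalence has these two properties.
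\item[(U3)] Every unital \ai category is equivalent to a dg category \cite[Appendix~A]{LM08}.
\end{itemize}

We also need two elementary lemmas on complexes.

\begin{lemma}\label{lem-split}
Let a complex $K$ decompose as a graded module into $K_0\oplus V\oplus V'$, where $K_0$ is a subcomplex. If the component $V\to V'$ of the differential is bijective, then $K_0$ is a direct summand of $K$ with contractible complement.
\end{lemma}

\begin{proof}
The map $d:V\to Vd$ is bijective, and $Vd$ is the graph of a map $V'\to K_0\oplus V$. Hence $K=K_0\oplus(V\oplus Vd)$.
\end{proof}

\begin{lemma}\label{lem-filt}
Let $K$ be a complex. Suppose that, as a graded module, either $K=\bigoplus_{n\ge0}K_n$ and all $\bigoplus_{m\le n}K_m$ are subcomplexes, or $K=\prod_{n\ge0}K_n$ and all $\prod_{m\ge n}K_m$ are subcomplexes. If the subquotient complexes $K_n$ are contractible, so is $K$. A filtered chain map between two complexes of the same one of these types is homotopy invertible if it is so on all subquotients.
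\end{lemma}

\begin{proof}
Let $h$ be the sum or product of contractions of the $K_n$. Then $dh+hd=1-\nu$, where $\nu$ strictly lowers $n$ in the first case and strictly raises it in the second. So this null-homotopic map has the inverse $\sum_i\nu^i$. The last claim follows by passing to the cone.
\end{proof}

\section{Properties of free $A_\infty$-categories}

\subsection{The $A_\infty$-category generated by a pre-category.}
Put $\Ob\cf\cp=\Ob\cp$. We define $s\cf\cp=\bigoplus_{n\ge1}E_n$ by induction on the \emph{weight} $n$, starting from $E_1=s\cp$. For $n>1$ consider the direct sum of all modules
\[ E_{n_1}(Z_0,Z_1)\tens\dots\tens E_{n_k}(Z_{k-1},Z_k),\qquad k>1,\quad n_1+\dots+n_k=n. \]
The summands with $k=n$ and $(Z_0,\dots,Z_n)$ transversal form $T^ns\cp$. Let $V_n$ be the sum of all the others, and put $E_n=V_n[-1]$. Thus $E_n$ is spanned by plane trees with $n$ leaves labelled by arrows of $\cp$, in which no vertex has a transversal word of leaves as its inputs. With $V=\bigoplus_{n>1}V_n$ we have
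\begin{equation}\label{eq-decomp}
Ts\cf\cp=Ts\cp\oplus V\oplus\bigoplus_{n>1}E_n.
\end{equation}

On $Ts\cp$ let all $b_k$ be the operations of $\cp$. On words of length $k$ in $V_n$ let $b_k$ be the tautological map $V_n\to E_n$ of degree $1$. Finally, define $b_1$ on $E_n$, $n>1$, by
\begin{equation}\label{eq-b1}
(vb_k)b_1=-\sum_{i+j+l=k,\;j<k}v(1^{\tens i}\tens b_j\tens1^{\tens l})b_{i+1+l},
\end{equation}
where $v\in V_n$ has length $k$. The right hand side uses $b_1$ only in weights less than $n$, so this is a recursive definition. The resulting coderivation $b$ does not increase the weight of a word, which is the sum of the weights of its letters.

\begin{proposition}
$\cf\cp$ is an \ai category, and the inclusion $\cp\to\cf\cp$ is a strict \ai functor.
\end{proposition}

\begin{proof}
The coderivation $b^2$ is determined by $\delta=b^2\pr_1$. This map vanishes on $Ts\cp$ by the axioms and on $V$ by \eqref{eq-b1}. In particular, it vanishes on all words of length greater than $1$. Suppose it vanishes on $E_m$ for $m<n$, and let $v\in V_n$ have length $k$. Then $vb^2=0$, because all letters of $v$ have weight less than $n$. Hence
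\[ (vb_k)\delta=vb\delta=(vb^2)b\pr_1=0, \]
so $\delta$ vanishes on $E_n$. The second claim holds by construction.
\end{proof}

The next statement extends \cite[Proposition~2.3]{LM06}.

\begin{proposition}[Functors from $\cf\cp$]\label{pro-functors}
Let $g:\cp\to\ca$ be an \ai functor to an \ai category. Let $u:V(X,Y)\to s\ca(Xg,Yg)$ be arbitrary maps of degree $0$. There is a unique \ai functor $f:\cf\cp\to\ca$ which extends $g$ and satisfies $\check f|_V=u$.
\end{proposition}

\begin{proof}
By \eqref{eq-decomp} it remains to define $f_1$ on $E_n$ for $n>1$. The $(f,f)$-coderivation $bf-fb$ is determined by $\delta=(bf-fb)\pr_1$, and $\delta$ vanishes on $Ts\cp$. For $v\in V_n$ of length $k$, the equation $v\delta=0$ expresses $(vb_k)f_1$ through the prescribed values of $\check f$ and the values of $f_1$ in weights less than $n$. So there is exactly one $f_1$ for which $\delta|_V=0$.

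With this choice $\delta$ vanishes on all words of length greater than $1$. Suppose it vanishes on $E_m$ for $m<n$. Then $v(bf-fb)=0$ for $v\in V_n$. Since $b(bf-fb)=-(bf-fb)b$, we obtain $(vb_k)\delta=vb\delta=0$. By induction $\delta=0$.
\end{proof}

\begin{corollary}
Every strict \ai functor $\cp\to\ca$ extends uniquely to a strict \ai functor $\cf\cp\to\ca$.
\end{corollary}

This is the case $u=0$. For a dg quiver $\cq$ it identifies $\cf\cq$ with the category of \cite[Corollary~2.4]{LM06}.

\begin{proposition}[Transformations between functors from $\cf\cp$]\label{pro-transf}
For any \ai functors $f,g:\cf\cp\to\ca$ the chain map
\[ \restr_1:sA_\infty(\cf\cp,\ca)(f,g)\to sA_\infty(\cp,\ca)(f|_\cp,g|_\cp) \]
is a split surjection of complexes with contractible kernel.
\end{proposition}

\begin{proof}
By \eqref{eq-decomp} the map is a split surjection of graded modules, with kernel
\[ K=\prod_{n>1}K_n,\qquad K_n=\prod_{X,Y}\Hom\bigl((V_n\oplus E_n)(X,Y),s\ca(Xf,Yg)\bigr). \]
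Let $r\in K$ vanish on words of weight less than $n$. In each term of \eqref{eq-B1} with $p+q>0$, the map $r$ is applied to a proper subword. Therefore $rB_1=rb_1-(-)^rbr$ on words of weight at most $n$.

It follows that the products $\prod_{m\ge n}K_m$ are subcomplexes, and that $K_n$ has the usual differential of a $\Hom$ complex. Here $V_n\oplus E_n$ is the weight $n$ subquotient of the complex $Ts\cf\cp/Ts\cp$. The component $V_n\to E_n$ of its differential is the tautological bijection, so it is contractible by Lemma~\ref{lem-split}. Hence each $K_n$ is contractible, and so is $K$ by Lemma~\ref{lem-filt}. A graded-split exact sequence of complexes with contractible kernel splits.
\end{proof}

\begin{theorem}\label{thm-main}
Let $\cp$ be a pre-category and $\ca$ an \ai category. The strict \ai functor
\[ \restr:A_\infty(\cf\cp,\ca)\to A_\infty(\cp,\ca) \]
is surjective on objects and homotopy invertible on all complexes of morphisms. If $\ca$ is unital, then both categories are unital and $\restr$ is an equivalence.
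\end{theorem}

\begin{proof}
The first claim follows from Propositions \ref{pro-functors} and~\ref{pro-transf}. Let $\ca$ be unital. Then $A_\infty(\cf\cp,\ca)$ is unital by (U1). For each object of $A_\infty(\cp,\ca)$ choose an extension to $\cf\cp$ and restrict its unit. The homotopy invertible map $\restr_1$ intertwines multiplication by a unit with multiplication by its restriction. So the latter is homotopic to the identity, and $A_\infty(\cp,\ca)$ is unital. Now apply (U2).
\end{proof}

Restriction commutes with composition in the second variable. In the terminology of \cite[Section~3]{LM06} we have therefore proved the following.

\begin{corollary}
For every $1\le N\le\infty$ and every $A_N$-category $\cc$, restriction $A_\infty(\cf\cc,\_)\to A_N(\cc,\_)$ is a natural $A^u_\infty$-2-equivalence. Thus $A_N(\cc,\_)$ is representable.
\end{corollary}

\section{Unital representability}

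\subsection{The cobar construction.}
We recall some standard constructions (see \cite{LH,COS}), applied here to the cocategory $Ts\cp$. Let $\ca$ be a dg category, and write $\rho*\sigma=\Delta(\rho\tens\sigma)m_2$ for maps $Ts\cp\to\ca$. An \ai functor $f:\cp\to\ca$ amounts to a map of objects and a map $\alpha=\check fs^{-1}$ of degree $1$ which vanishes on $T^0s\cp$ and satisfies
\begin{equation}\label{eq-MC}
\alpha m_1-b\alpha=\alpha*\alpha.
\end{equation}
If $\beta$ corresponds in the same way to $g$, then in terms of $\rho=rs^{-1}$ the differential \eqref{eq-B1} becomes
\begin{equation}\label{eq-partial}
\partial\rho=\rho m_1+(-)^\rho b\rho+(-)^\rho\alpha*\rho-\rho*\beta.
\end{equation}
Expanding, and using only \eqref{eq-MC} and the fact that $b$ is a coderivation of degree $1$, one finds
\begin{equation}\label{eq-square}
\partial\partial\rho=-b^2\rho.
\end{equation}

Let $\Omega\cp$ be the free graded category, with identities, generated by $(T^{\ge1}s\cp)[-1]$. Write $c\tau=[c]$ for the generator given by a word $c$. Equation \eqref{eq-MC} for $\tau$ defines a differential on $\Omega\cp$:
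\[ [c]m_1=[cb]+\sum\pm[c'][c''], \]
where the sum is over the cuts of $c$ into two non-empty words. So $\tau$ defines an \ai functor $\eta:\cp\to\Omega\cp$. Composition with $\eta$ identifies dg functors $\Omega\cp\to\ca$ with \ai functors $\cp\to\ca$. The construction is functorial in $\cp$, and $\eta$ is natural.

We have $\Omega\cp=T^0s\cp\oplus\bar\Omega\cp$, where $\bar\Omega\cp$ is spanned by the products $[c_1]\cdots[c_m]$ with $m\ge1$. The \emph{weight} of such a product is the total length of the words $c_i$. We identify $x\in\cp(X,Y)$ with $[xs]$.

\begin{lemma}\label{lem-cone}
Let $Y$ be an object of $\cp$. Let $O$ be a set of objects which contains $X$ whenever $(X,Z)$ is transversal and $Z\in O\cup\{Y\}$. Suppose that $(S,Y)$ is transversal for every transversal sequence $S$ with terms in $O$. Then $\cp(X,Y)\to\bar\Omega\cp(X,Y)$ is homotopy invertible for all $X$.
\end{lemma}

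\begin{proof}
Write $\bar\Omega\cp(X,Y)=\cp(X,Y)\oplus V\oplus V'$. Here $V$ is spanned by the products whose last word $c_m$ has length greater than $1$, and $V'$ by those with $m>1$ and $c_m$ of length $1$. The component $V\to V'$ of the differential has two terms.

The first cuts off the last letter of $c_m$. It preserves weight. It is bijective by the hypothesis, since all objects which precede the final $Y$ lie in $O$. The second applies an operation $b_k$ to the whole of $c_m$, and it lowers weight. Their sum is therefore bijective, and Lemma~\ref{lem-split} applies.
\end{proof}

In particular, $\cb(X,Y)\to\bar\Omega\cb(X,Y)$ is homotopy invertible for every \ai category $\cb$. This case is known, cf.~\cite{COS}.

\subsection{Inverting morphisms.}\label{sec-loc}
Let $W$ be a set of closed morphisms of degree $0$ in a dg category $\cu$. Let $\hat\cu$ be obtained from $\cu$ by adjoining a cone $c_w$ for each $w\in W$. Following Drinfeld~\cite{Dri}, adjoin freely endomorphisms $\varepsilon_w$ of $c_w$ of degree $-1$ with $\varepsilon_wm_1=1$. Let $\cu[W^{-1}]$ be the full subcategory on $\Ob\cu$. Thus
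\begin{equation}\label{eq-loc}
\cu[W^{-1}](X,Y)=\bigoplus_{p\ge0}\ \bigoplus_{w_1,\dots,w_p}\hat\cu(X,c_{w_1})\,\varepsilon_{w_1}\,\hat\cu(c_{w_1},c_{w_2})\,\varepsilon_{w_2}\cdots\varepsilon_{w_p}\,\hat\cu(c_{w_p},Y).
\end{equation}
The term $p=0$ is $\cu(X,Y)$. The sums over $p\le n$ are dg $\cu$-subbimodules, and the subquotients are direct sums of shifted tensor products of the displayed complexes.

The construction is functorial in $(\cu,W)$ and commutes with filtered colimits. Elements of $W$ become invertible in $H^0$, since their cones become contractible. A dg functor $\cu\to\ca$ which makes $W$ invertible in $H^0\ca$ extends to $\cu[W^{-1}]$: send $c_w$ to the cone of the image of $w$, and $\varepsilon_w$ to a contraction of that cone. If $W$ is already invertible in $H^0\cu$, then $\cu\to\cu[W^{-1}]$ is homotopy invertible on complexes of morphisms, by Lemma~\ref{lem-filt}.

For a set $W$ of closed morphisms of degree $0$ in a pre-category $\cp$, put
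\[ \cl(\cp,W)=(\Omega\cp)[W^{-1}]. \]
The \ai functor $\cp\to\cl(\cp,W)$ is again denoted $\eta$. For unital $\ca$ let $A_\infty(\cp,\ca)_W$ be the full subcategory of those functors which send the elements of $W$ to isomorphisms in $H^0\ca$. It is closed under isomorphism of functors.

\subsection{Twisted tensor products.}
Put $C=Ts\cp$. Let $N$ be a right and $N'$ a left dg $\Omega\cp$-module; examples are $\Omega\cp(X,\_)$ and $\Omega\cp(\_,Y)$ respectively. The complex
\[ N\tens C\tens N'=\bigoplus_{X,Y}N(X)\tens C(X,Y)\tens N'(Y) \]
has the differential $d\tens1\tens1+1\tens1\tens d-1\tens b\tens1-\lambda+\lambda'$. The map $\lambda$ cuts a non-empty initial word $c'$ off the middle factor and lets $[c']$ act on $N$. The map $\lambda'$ does the same with a final word and $N'$.

Given a dg functor $\Omega\cp\to\cl$, we obtain a dg $\cl$-bimodule $\cl\tens C\tens\cl$ which is free on the graded quiver $C$. For dg functors $f,g:\cl\to\ca$, restriction to $C$ identifies
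\begin{equation}\label{eq-hom}
\Hom_{\cl\text{-}\cl}\bigl(\cl\tens C\tens\cl,\ \ca(\_f,\_g)\bigr)
\end{equation}
with the complex \eqref{eq-partial} for the composite functors $\cp\to\ca$. For a right $\cl$-module $N$, the counit of $C$ and the action give a chain map $\mu:N\tens C\tens\cl(\_,Y)\to N(Y)$.

\begin{lemma}\label{lem-epi}
Let $\cl=\cl(\cp,W)$. For every right dg $\cl$-module $N$ the map $\mu$ is homotopy invertible. The same holds for $\cl(X,\_)\tens C\tens N'\to N'(X)$ if $N'$ is a left dg $\cl$-module.
\end{lemma}

\begin{proof}
We prove the first statement; the second is its mirror image. Write $\Omega=\Omega\cp$ and $\bar C=T^{\ge1}s\cp$, and decompose
\[ N\tens C\tens\Omega(\_,Y)=N(Y)\oplus\bigl(N\tens\bar C\tens\Omega(\_,Y)\bigr)\oplus\bigl(N\tens\bar\Omega(\_,Y)\bigr). \]
The component of the differential from the second summand to the third is the sum of two maps. One is the bijection $n\tens c\tens u\mapsto\pm n\tens[c]u$. The other lets $[c]$ act on $n$, and so lowers the total weight of the last two factors. By Lemma~\ref{lem-split} the inclusion of $N(Y)$ is homotopy invertible. Hence so is its retraction $N\tens C\tens\Omega(\_,Y)\to N(Y)$, and this holds for every $Y$.

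Let $w:Z\to Z'$ lie in $W$. It follows that $N\tens C\tens\hat\Omega(\_,c_w)$ is homotopy equivalent to the cone of $w:N(Z)\to N(Z')$. This cone is contractible, since $w$ is invertible in $H^0\cl$. By \eqref{eq-loc} the left module $\cl(\_,Y)/\Omega(\_,Y)$ has a filtration whose subquotients are sums of modules $\hat\Omega(\_,c_w)\tens K$, with $K$ a complex. Lemma~\ref{lem-filt} now shows that
$N\tens C\tens\Omega(\_,Y)\to N\tens C\tens\cl(\_,Y)$
is homotopy invertible, which proves the claim.
\end{proof}

Let $\cb$ be a dg category and $I$ the set of its identity morphisms. Regard $\cb$ as a pre-category and put $\cb'=\cl(\cb,I)$. By Section~\ref{sec-loc}, every unital \ai functor from $\cb$ to a dg category is $\eta$ followed by a dg functor on $\cb'$. In particular, there is a dg functor $\pi:\cb'\to\cb$ with $\eta\pi=\id$.

\begin{lemma}\label{lem-dg}
The maps $\pi:\cb'(X,Y)\to\cb(X,Y)$ are homotopy invertible.
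\end{lemma}

\begin{proof}
It suffices to show this for $\eta_1$. Put $D=Ts\cb$ and $N=\cb'(X,\_)$. View $\cb(\_,Y)$ as a left $\cb'$-module through $\pi$. The map
\[ \sigma:\cb(X,Y)\to N\tens D\tens\cb(\_,Y),\qquad a\mapsto1\tens1\tens a, \]
is a section of the map in Lemma~\ref{lem-epi}, so it is homotopy invertible.

Let $\kk_Y$ be the left $\Omega\cb$-module which is $\kk$ at $Y$ and zero elsewhere, with all generators acting by zero. The complex
\[ K=N\tens D\tens\kk_Y=N(Y)\oplus\bigl(N\tens D\tens s\cb(\_,Y)\bigr) \]
is the cone of the chain map $\nu:N\tens D\tens\cb(\_,Y)\to N(Y)$ given by $n\tens c\tens a\mapsto\pm n[c\tens as]$. Up to sign and shift, $\sigma\nu$ is $\eta_1$. It remains to contract $K$.

Let $h:K\to K$ append the letter $1_Ys$ to the word in $D$. The map $dh+hd$ preserves $N(Y)$. There it is, up to sign, multiplication by $[1_Ys]$, which is invertible in $H^0\cb'$. On $K/N(Y)$ all terms cancel except the product of the last letter with $1_Ys$, so the induced map is $-1$. By Lemma~\ref{lem-filt} the null-homotopic map $dh+hd$ is homotopy invertible. Hence $K$ is contractible.
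\end{proof}

\begin{theorem}\label{thm-unital}
Let $W$ be any set of closed morphisms of degree $0$ in a pre-category $\cp$. For every unital \ai category $\ca$, restriction along $\eta$ is an equivalence
\[ A^u_\infty\bigl(\cl(\cp,W),\ca\bigr)\to A_\infty(\cp,\ca)_W. \]
\end{theorem}

\begin{proof}
Put $\cl=\cl(\cp,W)$. By (U1) and Theorem~\ref{thm-main}, an equivalence $\ca\to\ca'$ induces equivalences on $A^u_\infty(\cl,\_)$ and on $A_\infty(\cp,\_)$. It preserves and reflects the property of inverting $W$. By (U3) we may therefore assume that $\ca$ is a dg category. Then restriction is surjective on objects, by Section~\ref{sec-loc}.

Let $f,g:\cl\to\ca$ be unital \ai functors. They come from dg functors on $\cl'=\cl(\cl,I)$, so $M=\ca(\_f,\_g)$ is a dg $\cl'$-bimodule. Put $C=Ts\cp$ and $D=Ts\cl$. The homomorphism $\eta:C\to D$ induces a map of dg bimodules
\[ \theta:\cl'\tens C\tens\cl'\to\cl'\tens D\tens\cl'. \]
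By \eqref{eq-hom}, the restriction map on morphisms from $f$ to $g$ is $\Hom_{\cl'\text{-}\cl'}(\theta,M)$. In view of (U2) it suffices to show that the cone $G$ of $\theta$ is contractible as a bimodule.

We first evaluate at a pair of objects. The composites
\[ \cl'\tens C\tens\cl'\xrightarrow{\theta}\cl'\tens D\tens\cl'\xrightarrow{\mu}\cl'\xrightarrow{\pi}\cl,
\qquad
\cl'\tens C\tens\cl'\xrightarrow{\pi\tens1\tens\pi}\cl\tens C\tens\cl\xrightarrow{\mu}\cl \]
are equal. Both maps $\mu$ are homotopy invertible by Lemma~\ref{lem-epi}, and $\pi$ is so by Lemma~\ref{lem-dg}. The same then holds for $\pi\tens1\tens\pi$, by Lemma~\ref{lem-filt} applied to the length filtration of $C$. Hence $\theta$ is homotopy invertible at each pair of objects, and all complexes $G(X,Y)$ are contractible.

Filter $G$ by the length of words in $C$ and $D$. This filtration splits in the category of graded bimodules. Its subquotients are bimodules $\cl'\tens K_n\tens\cl'$ induced from dg quivers $K_n$. The complexes
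\[ \Hom_{\cl'\text{-}\cl'}(\cl'\tens K_n\tens\cl',G)=\prod_{X,Y}\Hom\bigl(K_n(X,Y),G(X,Y)\bigr) \]
are contractible. By Lemma~\ref{lem-filt}, so is $\Hom_{\cl'\text{-}\cl'}(G,G)$. Thus $\id_G$ is a boundary.
\end{proof}

Taking $W=\varnothing$, we see that $A_N(\cc,\_)$ is unitally representable in the sense of \cite{LM06} for every $N$. The representing category is the free one, in the following sense.

\begin{corollary}
The dg category $\Omega\cp$ is equivalent to the \ai category $(\cf\cp)^+$ obtained from $\cf\cp$ by adjoining strict identities.
\end{corollary}

\begin{proof}
By Theorems \ref{thm-main} and~\ref{thm-unital}, restriction along $\Omega\cp\to\Omega\cf\cp$ is an equivalence on $A^u_\infty(\_,\ca)$ for all unital $\ca$. By the 2-categorical Yoneda lemma this dg functor is an equivalence. The strictly unital extension $(\cf\cp)^+\to\Omega\cf\cp$ of $\eta$ is an equivalence by Lemma~\ref{lem-cone} and (U2).
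\end{proof}

\begin{corollary}[Converse of Theorem~\ref{thm-main}]\label{cor-converse}
Assume $\kk\ne0$. Let $\phi:\cp\to\cb$ be an \ai functor to an \ai category, and let $\psi:\cf\cp\to\cb$ be any extension of $\phi$. The following are equivalent.
\begin{enumerate}
\item Restriction $A_\infty(\cb,\ca)\to A_\infty(\cp,\ca)$ along $\phi$ is an equivalence for all unital $\ca$.
\item The functor $\psi$ is bijective on objects, and all maps $\psi_1$ are homotopy invertible.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-main}, condition 1 is equivalent to the same condition for $\psi$. If it holds, then $\Omega\psi:\Omega\cf\cp\to\Omega\cb$ is an equivalence, by Theorem~\ref{thm-unital} and the Yoneda lemma. The projection of a cobar construction to $T^0$ is a dg functor, so distinct objects are non-isomorphic in its $H^0$. Hence $\psi$ is bijective on objects. Then $\Omega\psi$ is homotopy invertible on the summands $\bar\Omega$, and Lemma~\ref{lem-cone} gives condition~2.

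Conversely, assume condition 2. Then $\Omega\psi$ is an equivalence by Lemma~\ref{lem-cone} and (U2). By Theorem~\ref{thm-unital}, restriction along $\psi$ is an equivalence on $H^0$. On complexes of morphisms it respects the filtration by length of words. On the subquotients it is induced by the maps $\psi_1^{\tens n}$, so it is homotopy invertible by Lemma~\ref{lem-filt}. Apply (U2).
\end{proof}

\section{The conjecture of Kontsevich and Soibelman}

\subsection{The extension property.}
We recall the definitions of \cite[Section~4.3]{KS}; see also \cite{Efi}. A closed $w\in\cp(X,Y)$ of degree $0$ is a \emph{quasi-isomorphism} if multiplication by $w$ gives quasi-isomorphisms of complexes
\[ \cp(Z,X)\to\cp(Z,Y),\qquad\cp(Y,Z')\to\cp(X,Z') \]
whenever $(Z,X,Y)$, respectively $(X,Y,Z')$, is transversal. The pre-category has the \emph{extension property} if the following holds. For every object $X$ and every finite family of transversal sequences $S_i$, there are quasi-isomorphisms $X_-\to X$ and $X\to X_+$ such that all $(X_-,S_i,X_+)$ are transversal.

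Let $\Pre$ be the category of pre-categories with the extension property and of \ai functors which preserve quasi-isomorphisms. Such a functor is a \emph{quasi-equivalence} if it satisfies two conditions:
\begin{itemize}
\item $f_1$ is a quasi-isomorphism for every transversal pair;
\item every object of the target is joined to an object of the image by a chain of quasi-isomorphisms.
\end{itemize}
In an \ai category whose cohomology has identities, the quasi-isomorphisms are the morphisms invertible in $H^0$. So the category $\dgCat$ of dg categories and dg functors is a subcategory of $\Pre$, and on it quasi-equivalence has its usual meaning.

\subsection{Flat resolutions.}
A complex is \emph{h-flat} if tensoring with it preserves acyclicity. This class is closed under shifts, direct sums, tensor products, graded-split extensions and filtered colimits. If the complexes $\cp(X,Y)$ are h-flat, then the weight filtration shows that the complexes $\Omega\cp(X,Y)$ are h-flat.

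We use the standard functorial semi-free resolution $q:\Res\cu\to\cu$ of a dg category (cf.~\cite{Dri}). Let $\Res_0$ be the category on $\Ob\cu$ spanned by identities. Given $q:\Res_m\to\cu$, consider all homogeneous pairs consisting of a cycle $z\in\Res_m(X,Y)$ and an element $u\in\cu(X,Y)$ with $um_1=zq$. Obtain $\Res_{m+1}$ by adjoining freely, for each such pair, a generator $x$ with $xm_1=z$ and $xq=u$. Put $\Res\cu=\bigcup_m\Res_m$.

The functor $\Res$ commutes with filtered colimits. The natural dg functor $q$ is a surjective quasi-isomorphism on complexes of morphisms. Filtering $\Res_{m+1}$ by the number of new generators shows inductively that the complexes $\Res\cu(X,Y)$ are h-flat.

The following lemma is a form of \cite[Lemma~3.16]{GPS1}. We include the proof, since $\kk$ is arbitrary.

\begin{lemma}\label{lem-wrap}
Let $\cu$ be a dg category with h-flat complexes of morphisms. Let $W$ be a set of closed morphisms of degree $0$, and let $Y_0\to Y_1\to\cdots$ be a sequence of elements of $W$. Suppose that every $w:Z\to Z'$ in $W$ induces a bijection
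\[ \varinjlim H\cu(Z',Y_n)\to\varinjlim H\cu(Z,Y_n). \]
Then for every $X$ the maps
\[ \varinjlim H\cu(X,Y_n)\to\varinjlim H\cu[W^{-1}](X,Y_n)\leftarrow H\cu[W^{-1}](X,Y_0) \]
are bijective.
\end{lemma}

\begin{proof}
The right map is bijective because $W$ is invertible in the localization. By hypothesis, each complex $\varinjlim\hat\cu(c_w,Y_n)$ is acyclic. In the colimit over $n$ of \eqref{eq-loc}, each subquotient with $p>0$ is a sum of tensor products of such a complex with h-flat ones. It is therefore acyclic, and the left map is bijective.
\end{proof}

For a pre-category $\cp$ with a set $W$ of closed morphisms of degree $0$, let $\tilde W$ be the set of cycles of $\Res\Omega\cp$ which $q$ maps into $W$. Put
\[ \Lambda(\cp,W)=(\Res\Omega\cp)[\tilde W^{-1}]. \]
Every element of $W$ lifts to $\tilde W$. For a transversal pair there is a natural map
\begin{equation}\label{eq-kappa}
\kappa:H\cp(X,Y)\to H\Omega\cp(X,Y)\cong H\Res\Omega\cp(X,Y)\to H\Lambda(\cp,W)(X,Y).
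\end{equation}
It respects products on transversal triples, because $\eta$ is an \ai functor.

\begin{proposition}\label{pro-compute}
Let $\cp$ have the extension property, and let $W$ be the set of its quasi-isomorphisms. Then $\kappa$ is bijective for every transversal pair $(X,Y)$. If all complexes of morphisms of $\cp$ are h-flat, the same is true of $H\cp(X,Y)\to H\cl(\cp,W)(X,Y)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a finite set of transversal sequences which contains $(X,Y)$ and is closed under non-empty subsequences. It defines a sub-pre-category $\cp_\Sigma\subset\cp$ whose transversal sequences are those of $\Sigma$. Let $W_\Sigma$ consist of the elements of $W$ which lie in $\cp_\Sigma$. Then $\Lambda(\cp,W)$ is the filtered colimit of the categories $\Lambda(\cp_\Sigma,W_\Sigma)$.

Fix $\Sigma$ and put $Y_0=Y$. Using the extension property inductively, choose quasi-isomorphisms $w_n:Y_{n-1}\to Y_n$, $n\ge1$, such that all non-empty sequences
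\begin{equation}\label{eq-join}
(S,Y_{i_1},\dots,Y_{i_m}),\qquad S\in\Sigma\text{ or $S$ empty},\quad 1\le i_1<\dots<i_m,\quad m\ge0,
\end{equation}
are transversal. Each step involves only finitely many sequences.

Define a pre-category $\cp^\sharp$ as follows. Its objects are those of $\cp_\Sigma$ together with new, distinct symbols $y_1,y_2,\dots$. Its transversal sequences are those of \eqref{eq-join}, with $y_i$ in place of $Y_i$. Its morphisms and operations are pulled back from $\cp$ along $y_i\mapsto Y_i$. Put $y_0=Y$ and $W^\sharp=W_\Sigma\cup\{w_n:y_{n-1}\to y_n\}$. The inclusion of $\cp_\Sigma$ factors through strict functors
\begin{equation}\label{eq-factor}
(\cp_\Sigma,W_\Sigma)\to(\cp^\sharp,W^\sharp)\to(\cp,W).
\end{equation}

We claim that $\kappa:H\cp(X,Y)\to H\Lambda(\cp^\sharp,W^\sharp)(X,Y)$ is bijective. For $n\ge1$, Lemma~\ref{lem-cone} applies to the object $y_n$ of $\cp^\sharp$, with $O=\Ob\cp_\Sigma\cup\{y_1,\dots,y_{n-1}\}$. For $Z\in O$ it gives
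\begin{equation}\label{eq-last}
H\cp^\sharp(Z,y_n)\cong H\Omega\cp^\sharp(Z,y_n)\cong H\Res\Omega\cp^\sharp(Z,y_n).
\end{equation}
Let $w:Z\to Z'$ lie in $W^\sharp$. For large $n$ the triple $(Z,Z',y_n)$ is transversal, and $w$ is a quasi-isomorphism of $\cp$. So multiplication by $w$ gives a bijection $H\cp^\sharp(Z',y_n)\to H\cp^\sharp(Z,y_n)$. By \eqref{eq-last}, Lemma~\ref{lem-wrap} applies to $\Res\Omega\cp^\sharp$, the set $\tilde W^\sharp$ and any lifts of the $w_n$. It yields
\[ \varinjlim H\cp^\sharp(X,y_n)\cong H\Lambda(\cp^\sharp,W^\sharp)(X,Y). \]
All triples $(X,y_{n-1},y_n)$ are transversal, so all maps in the system on the left are bijective. Its colimit is thus $H\cp(X,Y)$, and the isomorphism is $\kappa$. This proves the claim.

A class in $H\Lambda(\cp,W)(X,Y)$ comes from some $\Sigma$. By \eqref{eq-factor} and the claim, it comes from $H\cp(X,Y)$. A class in $H\cp(X,Y)$ which vanishes in $H\Lambda(\cp,W)$ vanishes already for some $\Sigma$. It then vanishes for the corresponding $\cp^\sharp$, so it is zero by the claim. Hence $\kappa$ is bijective.

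If $\cp$ has h-flat complexes of morphisms, so does $\Omega\cp^\sharp$. The same proof then works with $\Res$ replaced by the identity functor.
\end{proof}

\subsection{A homotopy fibre product.}\label{sec-fibre}
To realize $\kappa$ by \ai functors we form the homotopy fibre product $\cp'$ of $\cp\to\Omega\cp\leftarrow\Res\Omega\cp$. It has the objects and transversal sequences of $\cp$, and for a transversal pair
\[ s\cp'(X,Y)=s\cp(X,Y)\oplus s\Res\Omega\cp(X,Y)\oplus\Omega\cp(X,Y). \]
The first two projections induce cocategory homomorphisms $p:Ts\cp'\to Ts\cp$ and $p':Ts\cp'\to Ts\Res\Omega\cp$. Let $h:Ts\cp'\to\Omega\cp$ send $1\in T^0s\cp'$ to the identities, equal the third projection on $T^1s\cp'$, and vanish on longer words. Put $\alpha=p\tau$ and $\beta=p'\pr_1s^{-1}q$.

There is a unique coderivation $b$ of degree $1$, vanishing on $T^0s\cp'$, such that
\begin{equation}\label{eq-fibre}
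bp=pb,\qquad bp'=p'b,\qquad bh=-(hm_1+\alpha*h-h*\beta).
\end{equation}
Indeed, these equations prescribe the three projections of each $b_n$. The first two imply that $\alpha$ and $\beta$ satisfy \eqref{eq-MC}, and that $b^2p=0$ and $b^2p'=0$. The third says $\partial h=0$, so $b^2h=0$ by \eqref{eq-square}. Hence $b^2=0$. Thus $\cp'$ is a pre-category, and $p$, $p'$ are strict \ai functors.

An \ai functor $f:\cp\to\tilde\cp$ induces a unique cocategory homomorphism $f':Ts\cp'\to Ts\tilde\cp'$ with
\[ f'p=pf,\qquad f'p'=p'(\Res\Omega f),\qquad f'h=h(\Omega f). \]
It commutes with $b$ by \eqref{eq-fibre} and the naturality of $\eta$ and $q$. So $\cp\mapsto\cp'$ is a functor, and $p$ and $p'$ are natural.

On complexes of morphisms $p$ is surjective. Its kernel is the cone of $q$ up to shift, and so is acyclic. Moreover, $h$ gives a homotopy between the two chain maps $\cp'(X,Y)\to\Omega\cp(X,Y)$ induced by $p\eta$ and $p'q$.

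For $\cp\in\Pre$ write $\Lambda\cp=\Lambda(\cp,W)$, where $W$ is the set of quasi-isomorphisms. This defines a functor $\Lambda:\Pre\to\dgCat$.

\begin{theorem}\label{thm-KS}
Let $\kk$ be any graded commutative ring.
\begin{enumerate}
\item For $\cp\in\Pre$ there are natural quasi-equivalences $\cp\leftarrow\cp'\to\Lambda\cp$ in $\Pre$, which are the identity on objects.
\item The inclusion $\dgCat\to\Pre$ induces an equivalence of the localizations at quasi-equivalences, both as ordinary categories and as $\infty$-categories.
\item If $\cp\in\Pre$ has h-flat complexes of morphisms and $W$ is the set of its quasi-isomorphisms, then $\eta:\cp\to\cl(\cp,W)$ is itself a quasi-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The strict functor $p$ is a surjective quasi-isomorphism on complexes of morphisms. So cycles lift along $p$, and a closed $w'$ of degree $0$ is a quasi-isomorphism exactly when $w'p$ is one. Hence $\cp\mapsto\cp'$ restricts to a functor $\Pre\to\Pre$, and $p$ is a quasi-equivalence.

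The second functor is $p'$ followed by $\Res\Omega\cp\to\Lambda\cp$. The homotopy $h$ shows that on cohomology it is $Hp$ followed by $\kappa$, which is bijective by Proposition~\ref{pro-compute}. It also shows that for a quasi-isomorphism $w'$ the cycle $w'p'$ is cohomologous to an element of $\tilde W$. This cycle is therefore invertible in $H^0\Lambda\cp$.

2. We first check that $\Lambda$ preserves quasi-equivalences. If $f$ is one, then $\Lambda f$ is a quasi-isomorphism on transversal pairs, by the naturality of $\kappa$. For an arbitrary pair $(X,Y)$ choose a quasi-isomorphism $Y\to Y_+$ with $(X,Y_+)$ transversal. Quasi-isomorphisms become invertible in $H^0\Lambda$, so this reduces the general case to the transversal one. For the same reason $H^0\Lambda f$ is essentially surjective.

Now let $\ca$ be a dg category and $W$ the set of its quasi-isomorphisms. The dg functor $\Omega\ca\to\ca$ corresponding to $\id_\ca$ gives a zigzag of dg functors
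\[ \Lambda\ca\to\ca[W^{-1}]\leftarrow\ca, \]
natural in $\ca\in\dgCat$. The right functor is a quasi-equivalence by Section~\ref{sec-loc}. On cohomology it is $\kappa$ followed by the left functor, so the left functor is a quasi-equivalence too.

Together with part 1, this joins both composites of $\Lambda$ and the inclusion to the identity functors by zigzags of natural quasi-equivalences. They therefore induce mutually inverse equivalences of the localizations, in either sense.

3. The functor $\eta$ is the identity on objects and inverts $W$. Apply the second statement of Proposition~\ref{pro-compute}.
\end{proof}

\begin{corollary}[{\cite[Conjecture~4]{KS}}]\label{cor-KS}
Over any graded commutative ring, the inclusions induce bijections between the quasi-equivalence classes of
\begin{itemize}
\item[(a)] dg categories;
\item[(b)] strictly unital \ai categories, with strictly unital quasi-equivalences;
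\item[(c)] \ai categories whose cohomology has identities;
\item[(d)] \ai pre-categories with the extension property.
\end{itemize}
\end{corollary}

\begin{proof}
Consider the maps of classes (a)$\to$(b)$\to$(c)$\to$(d). Their composite is bijective by Theorem~\ref{thm-KS}. So it suffices to show that (a)$\to$(b) and (a)$\to$(c) are surjective. For (c), the zigzag $\cp\leftarrow\cp'\to\Lambda\cp$ consists of categories of type (c). For (b), the Yoneda functor of a strictly unital \ai category is a strictly unital quasi-equivalence onto a dg category of modules \cite[Theorem~9.1]{Fuk}. The proof of this fact contracts the cone of the first component by inserting a strict identity, and it applies to any $\kk$.
\end{proof}

For $\cp$ as in Theorem~\ref{thm-KS}(3), Theorem~\ref{thm-unital} says that the functors from $\cp$ which preserve quasi-isomorphisms are unitally represented by a dg category quasi-equivalent to $\cp$. We finish by showing that the flatness assumption in part 3 cannot be dropped.

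\begin{example}\label{ex-zigzag}
Let $\kk=\ZZ$. We construct $\cp\in\Pre$ which admits no quasi-equivalence to a unital \ai category.

Let $J=\ZZ e'\oplus\ZZ e$ be the complex with $\deg e'=-1$, $\deg e=0$ and $e'd=2e$. The objects of $\cp$ are $X$, $Z$ and $Y_n$ for $n\in\ZZ$. A sequence is transversal if the indices of the $Y_n$ in it strictly increase. The modules $\cp(X,X)$ and $\cp(Z,Z)$ are free on strict identities. For $n<m$ put $\cp(Y_n,Y_m)=\ZZ w_{nm}$ in degree $0$, with $w_{nm}w_{ml}=w_{nl}$. Put
\[ \cp(X,Y_n)=\begin{cases}J,&n\le0,\\ \ZZ/2,&n>0,\end{cases}\qquad
\cp(Y_n,Z)=\begin{cases}\ZZ/2,&n\le0,\\ J,&n>0,\end{cases}\qquad
\cp(X,Z)=(\ZZ/4)[1]. \]
The other complexes are zero. The $w_{nm}$ act by identity maps or by the projection $J\to\ZZ/2$. The product $\cp(X,Y_n)\tens\cp(Y_n,Z)\to\cp(X,Z)$ sends $e'\tens1$, respectively $1\tens e'$, to $2$. The only non-zero higher operation is
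\[ (e\tens w_{nm}\tens e)m_3=1\qquad\text{for }n\le0<m. \]

There are two non-trivial \ai relations. On $e'\tens w_{nm}\tens e$ and $e\tens w_{nm}\tens e'$ with $n\le0<m$, the relation reads $\pm2\pm2=0$ in $\ZZ/4$. On $e\tens w_{nm}\tens w_{ml}\tens e$ with $n\le0<l$, it has three terms with alternating signs. The middle term and exactly one outer term are non-zero, and they cancel. The $w_{nm}$ and the identities are quasi-isomorphisms, so the extension property holds.

Suppose that $f:\cp\to\ca$ is a quasi-equivalence and $\ca$ is unital. Multiplication by the image of $w_{01}$ is a homotopy invertible map $\ca(Y_1f,Zf)\to\ca(Y_0f,Zf)$. Hence, up to homotopy, $f_1$ on $\cp(Y_1,Z)$ factors through $\cp(Y_0,Z)=\ZZ/2$. So, up to homotopy, the composite
\[ \cp(X,Y_1)\tens\cp(Y_1,Z)\xrightarrow{m_2}\cp(X,Z)\to\ca(Xf,Zf) \]
factors through $\ZZ/2\tens\ZZ/2$, and it vanishes on $H^{-1}$. But on $H^{-1}$ the first map is the injection $\ZZ/2\to\ZZ/4$ and the second is bijective. This is a contradiction.
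\end{example}

\tableofcontents
\end{document}
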